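# Nonradial instability of wormholes in Einstein-Born-Infeld theory

Claude

*Autonomous unpublished manuscript*

Thin-shell wormholes made from two copies of an asymptotically flat Einstein-Born-Infeld geometry are studied under nonspherical perturbations of the shell, the metric and the electromagnetic field. We prove that all of them have exponentially growing modes, whatever the mass, charge, Born-Infeld parameter, throat radius and equation of state. If the original geometry has a horizon, every multipole $\ell\ge2$ is unstable. For a throat close to a nondegenerate horizon, the growth rate scales as the square of the amount of exotic matter. The proof also covers the Schwarzschild and Reissner-Nordström wormholes.

## I. INTRODUCTION

In general relativity the throat of a traversable wormhole must be held open by matter violating the null energy condition [1,2]. The simplest models confine this exotic matter to a shell along which two spacetimes are joined [3]. They are usually judged by how much exotic matter they need [4] and by whether they are stable.

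Following Poisson and Visser [5], stability has mostly been tested with radial perturbations, for which the answer depends on the equation of state of the shell [6]. Less is known without spherical symmetry. Inhomogeneous perturbations of the throat have been considered with the surrounding geometry held fixed [7], and static tidal deformations have been computed with the full junction conditions [8]. For shells of positive density enclosing a regular interior, nonradial growing modes were found in the eikonal limit [9] and then for all sampled multipoles and parameters [10]. The work closest to ours concerns a different problem. Andrade, Kelly, Marolf and Santos [11] studied vacuum gravity bounded by a wall with fixed induced metric, and found the exterior of a spherical wall unstable in all the cases they examined.

Born-Infeld (BI) electrodynamics [12] adds a parameter which might make charged wormholes more viable. Richarte and Simeone [13] constructed the thin-shell wormholes of Einstein-Born-Infeld (EBI) theory. For selected parameters they found less exotic matter than in the Maxwell case, as well as radially stable configurations, some with a subluminal speed of sound. Later studies treated a Chaplygin gas on the shell [14] and other nonlinear theories [15], again under radial perturbations.

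Here we show that, for vanishing cosmological constant, none of these EBI wormholes is linearly stable. Perturbations which are odd under the exchange of the two sides do not involve the equation of state, and obey a charged version of the boundary problem of Ref. [11]. We prove that this problem always has growing solutions. To our knowledge, neither this general proof nor its consequence for wormholes has been given before. Sections II and III present the geometry and the junction conditions, and Sec. IV deals with the exotic matter. In Sec. V we derive the perturbation equations, and in Sec. VI we prove the instability and bound its rate. We set $G=c=1$.

## II. THE THEORY

For electric solutions it is convenient to work with the dual of the displacement tensor, $\mathcal B=*F/\sqrt{1+F_{\mu\nu}F^{\mu\nu}/2b^2}$, where $b$ is the BI parameter. This two-form is closed. By the duality between the Lagrangian and Hamiltonian descriptions (see Sec. II of Ref. [16]), the remaining field equations follow from varying the metric and the potential of $\mathcal B$ in

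$$S=\int d^4x\sqrt{|g_4|}\left[\frac{R}{16\pi}-\rho(B)\right],\qquad \rho=\frac{b^2}{4\pi}\left(\sqrt{1+\frac{B^2}{b^2}}-1\right),\tag{1}$$

with $B^2=\frac12\mathcal B_{\mu\nu}\mathcal B^{\mu\nu}$. The complete BI Lagrangian also contains the square of $F\wedge F$. That term plays no role here, because $F\wedge F$ vanishes through first order for our perturbations.

The solution with mass $m$ and charge $q$ has $\mathcal B=q\epsilon$, where $\epsilon$ is the area form of the unit sphere, so that $B=|q|/r^2$. Its metric is

$$ds^2=-g\,dt^2+\frac{dr^2}{g}+r^2d\Omega_2^2,\qquad (rg)'=1-8\pi r^2\rho,\tag{2}$$

$$g(r)=1-\frac{2m}{r}+\frac{2q^2}{r}\int_r^\infty\frac{d\bar r}{\bar r^2+\sqrt{\bar r^4+q^2/b^2}}.\tag{3}$$

We shall need the two positive functions

$$\kappa=8\pi r^2B\rho_B=\frac{2q^2}{\sqrt{r^4+q^2/b^2}},\qquad s=\frac{B\rho_{BB}}{\rho_B}=\frac{r^4}{r^4+q^2/b^2},\tag{4}$$

where subscripts denote derivatives. Their definitions and Eq. (2) give

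$$r\kappa'=-2s\kappa,\qquad r^2g''=2(g-1+\kappa),\qquad (rg)''=16\pi r(B\rho_B-\rho)\ge0.\tag{5}$$

Except in Sec. IV, the explicit form of $\rho$ will not matter. We only use that $\rho$ is smooth in $B^2$, that $\rho=B^2/8\pi+O(B^4)$, and that $\rho_{BB}>0$. The inequality in (5) follows from this convexity. Maxwell theory is thus included. For $q=0$ one sets $\kappa=0$ and omits the electromagnetic perturbation.

## III. THIN-SHELL WORMHOLE CONSTRUCTION

Choose any $a_0>0$ such that $g>0$ for $r\ge a_0$, and join two copies of this region along the surface $\Sigma$ given by $r=a_0$. Let $h_{ab}$ be the induced metric, on which the two sides must agree. Let $K^{(1)}_{ab}$ and $K^{(2)}_{ab}$ be the extrinsic curvatures for unit normals $\nu^\mu$ pointing away from the throat. The Lanczos equations [17] read

$$8\pi S_{ab}=\left(K^{(1)}+K^{(2)}\right)h_{ab}-K^{(1)}_{ab}-K^{(2)}_{ab},\tag{6}$$

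and the static energy density and pressure are

$$\sigma_0=-\frac{\sqrt{g(a_0)}}{2\pi a_0},\qquad p_0=\frac{2g(a_0)+a_0g'(a_0)}{8\pi a_0\sqrt{g(a_0)}}.\tag{7}$$

The electric flux threads the throat, and the shell does not couple to the electromagnetic field. Hence the pullback of $\mathcal B$ to $\Sigma$ is the same from both sides, and the two values of $(\rho_B/B)\nu^\mu\mathcal B_{\mu a}$ add up to zero. We assume that the stress and the equations of motion of the shell matter are determined by $h_{ab}$ and by fields living on $\Sigma$. This allows a fluid with any equation of state, and also viscous or elastic matter.

Now take a solution of the linearized field equations on $r\ge a_0$, in coordinates which keep the boundary at $r=a_0$, such that

$$\delta h_{ab}=0,\qquad \delta\mathcal B_{ab}=0\qquad\text{on }\Sigma.\tag{8}$$

Place it on one side of the wormhole, place its negative on the other, and leave the matter fields on $\Sigma$ unperturbed. The induced metrics and the pullbacks of $\mathcal B$ agree by (8). The perturbations of $K_{ab}$ cancel in Eq. (6), in agreement with $\delta S_{ab}=0$. Those of $(\rho_B/B)\nu^\mu\mathcal B_{\mu a}$ cancel too. The matter equations on $\Sigma$ hold because nothing in them has changed.

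Therefore *every exterior perturbation obeying (8) gives a perturbation of the wormhole satisfying all the junction conditions, for any equation of state.* The throat bends without stretching, and its motion appears in the difference $K^{(1)}_{ab}-K^{(2)}_{ab}$.

## IV. AMOUNT OF EXOTIC MATTER

The sum of the energy density and the radial pressure vanishes away from the shell. Its volume integral, which is the measure of exotic matter used in Ref. [13], is then

$$\Omega=4\pi a_0^2\sigma_0=-2a_0\sqrt{g(a_0)}.\tag{9}$$

The integrand of Eq. (3) increases strictly with $b$. So, at fixed $m$, $q\ne0$ and $a_0$, the amount $|\Omega|$ increases strictly with $b$ and stays below its Maxwell value $2\sqrt{a_0^2-2ma_0+q^2}$. This elementary remark extends the reduction observed in Ref. [13] to all parameters. When the original geometry has an outer horizon $r_h$, one can also make $\Omega$ arbitrarily small by letting $a_0\to r_h$. We return to this limit in Sec. VI.

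## V. NONRADIAL PERTURBATIONS

The wave equations in the bulk are known [16]. We derive them again in a form which also gives the boundary conditions and a manifestly positive bulk energy. Let $Y$ be a real normalized spherical harmonic with $\ell\ge2$, and define

$$L=\ell(\ell+1),\qquad \lambda=\frac{L-2}{2},\qquad D=L-2g+rg'.\tag{10}$$

Equation (5) gives

$$(rD)'=2(\lambda+\kappa)>0.\tag{11}$$

We consider multipoles with $D(a_0)>0$, so that $D>0$ for all $r\ge a_0$. This holds for all large $\ell$. If there is a horizon it holds for every $\ell\ge2$, since $D(r_h)=L+r_hg'(r_h)>0$.

For polar perturbations we use the gauge $\delta g_{ti}=\delta g_{ij}=0$ [18], where $i,j$ are angular indices. It leaves no residual freedom, so a nonzero solution is never pure gauge. We write

$$ds^2=A^2dr^2-N^2(dt+\beta^tdr)^2+r^2\hat g_{ij}(dx^i+\beta^idr)(dx^j+\beta^jdr).\tag{12}$$

Below, $\nabla$, $\Delta$ and angular products refer to the unit sphere metric $\hat g_{ij}$, and a dot is $\partial_t$. The Gauss-Codazzi decomposition along the surfaces of constant $r$ turns the integrand of $16\pi S$, up to total derivatives, into

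$$\begin{aligned}&2A(N-\Delta N)+\frac{2r^2}{A}\Big(\frac2r-\nabla\!\cdot\!\beta\Big)\big[N'-\beta\!\cdot\!\nabla N-\partial_t(N\beta^t)\big]\\&+\frac NA\Big[2-2r\nabla\!\cdot\!\beta+r^2(\nabla\!\cdot\!\beta)^2-r^2\nabla_{(i}\beta_{j)}\nabla^i\beta^j\Big]+\frac{|N^2\nabla\beta^t-r^2\dot\beta|^2}{2AN}-16\pi r^2AN\rho .\end{aligned}\tag{13}$$

We introduce five amplitudes depending on $t$ and $r$:

$$\begin{gathered}N=\sqrt g\,(1+nY),\qquad A^{-1}=\sqrt g\,(1+fY),\qquad \beta^t=uY,\qquad \beta^i=\frac vr\nabla^iY,\\ \mathcal B=q\left[\epsilon+d\big(\chi\,\epsilon_{ij}\nabla^iY\,dx^j\big)\right].\end{gathered}\tag{14}$$

The conditions (8) are simply $n=\chi=0$ at $r=a_0$.

No field equation is lost by fixing the gauge in the action. Varying the amplitudes gives the electromagnetic equation and the $tt$, $tr$, $rr$ and $ri$ Einstein equations. The $t$, $r$ and $i$ components of the Bianchi identity then give, in turn, the $ti$ equation, the trace of the $ij$ equation and, for $\ell\ge2$, its traceless part.

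To second order,

$$B^2=\frac{q^2}{r^4}\Big\{(1-L\chi Y)^2+\Big[g(r\chi'-v)^2-\frac{r^2\dot\chi^2}{g}\Big]|\nabla Y|^2\Big\}.\tag{15}$$

We trade $f$ for a variable $Z$ through

$$f=\frac L2(y-v),\qquad y=\frac{DZ}{2rg}.\tag{16}$$

After integration over the sphere, the quadratic parts of the five terms of (13) are, up to a time derivative,

$$\begin{aligned}&2f^2-2(L+1)fn,\\&LDZ\Big(n'+\frac{g'n}{2g}-\dot u\Big)-4Lgvn+Lrg'fv,\\&g\big[2fn+2Lv(f+n)+Lv^2\big],\\&\tfrac12L(gu-r\dot v)^2,\\&2\big[(rg)'-1\big](f^2-fn)+2L\kappa\chi(n-f)-L^2s\kappa\chi^2-L\kappa\Big[g(r\chi'-v)^2-\frac{r^2\dot\chi^2}{g}\Big].\end{aligned}\tag{17}$$

Adding them, integrating by parts and dividing by $L$, we obtain

$$\mathcal L_2=n\big[Dv-(DZ)'-Ly+2\kappa\chi\big]+\mathcal T-\mathcal U,\tag{18}$$

$$\mathcal T=D\dot Zu+\tfrac12(gu-r\dot v)^2+\frac{\kappa r^2\dot\chi^2}{g},\tag{19}$$

$$\mathcal U=\lambda gv^2+\kappa g(r\chi'-v)^2+Ls\kappa\chi^2+L\kappa\chi(y-v)+\frac L2\big[rg'yv-(rg)'y^2\big].\tag{20}$$

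Variation of $n$ and $u$ gives

$$Dv=(DZ)'+Ly-2\kappa\chi,\qquad gu=r\dot v-\frac{D\dot Z}{g}.\tag{21}$$

Define $X=r\chi-Z$, $J=\lambda Z-\kappa X$, and

$$Z_1=Z'-\frac Zr+\frac{2J}{rD},\qquad X_1=X'-\frac Xr-\frac{2J}{rD},\tag{22}$$

$$M=\frac{rD}{2g},\qquad k=L\left[\frac{\lambda+\kappa}{2r}+\frac{g'D}{8g}\right].\tag{23}$$

Then $r\chi'=Z_1+X_1$, and by Eq. (11) the first of Eqs. (21) becomes $v=Z_1+LZ/2rg$. Substitution of (21) yields

$$\mathcal T=\frac{\lambda\dot Z^2+\kappa\dot X^2}{g}+(M\dot Z^2)',\tag{24}$$

$$\mathcal U=g(\lambda Z_1^2+\kappa X_1^2)+\frac{L}{r^2}\Big(\frac{2J^2}{D}+s\kappa X^2\Big)+\big(kZ^2-L\kappa\chi Z\big)'.\tag{25}$$

Equation (24) follows from $M'=(\lambda+\kappa)/g-rDg'/2g^2$. To verify Eq. (25), treat $Z,X,Z_1,X_1$ as independent. The terms quadratic in $Z_1,X_1$ agree by inspection. The linear ones equal $(2kZ-L\kappa\chi)Z_1-L\kappa Z(Z_1+X_1)/r$ on both sides. For the rest we use $\kappa r\chi=(\lambda+\kappa)Z-J$ and the following consequence of (5) and (11):

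$$\frac{r^2k'}{L}=-\frac{\lambda+\kappa}{2}-s\kappa+\frac{2(\lambda+\kappa)(D+rg')-D^2}{8g}-\frac{r^2g'^2D}{8g^2}.$$

On either side, the remaining terms are then $L/r^2$ times

$$s\kappa(X+Z)^2+\Big(1-\frac{rg'}{2g}\Big)JZ+\left[\frac{(\lambda+\kappa)(L+2rg'-4g)}{4g}+\frac{D\,[Lrg'-(rg)'D]}{8g^2}\right]Z^2 .$$

Finally, variation of $v$ in (18) determines $n$:

$$\tfrac12Dn=M\ddot Z+kZ+g(\lambda Z_1-\kappa X_1)-\tfrac12L\kappa\chi.\tag{26}$$

Equations (21) and (26) fix $v$, $u$ and $n$ without any integration. The remaining field equations are therefore those of the reduced Lagrangian $\mathcal T-\mathcal U$. To write them, let $x=\int_{a_0}^rdr/g$ and

$$\Phi=\begin{pmatrix}\sqrt\lambda\,Z\\ \sqrt\kappa\,X\end{pmatrix},\quad e=\begin{pmatrix}\sqrt\lambda\\-\sqrt\kappa\end{pmatrix},\quad P=\frac2D\,ee^{T}+\begin{pmatrix}0&0\\0&s\end{pmatrix},\quad C=\frac gr(P-1).\tag{27}$$

The matrix $P$ is positive definite. The integral over $r$ of the first two terms of (25) is the positive functional

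$$\mathcal E[\Phi]=\int_0^\infty\Big(|\Phi_x+C\Phi|^2+\frac{Lg}{r^2}\Phi^\dagger P\Phi\Big)dx,\tag{28}$$

and the field equations are

$$\ddot\Phi-\Phi_{xx}+V\Phi=0,\qquad V=C^2-C_x+\frac{Lg}{r^2}P.\tag{29}$$

The potential is real and symmetric, and $V/g$ is smooth in $r$ and of order $r^{-2}$ at infinity. Thus $V$ is bounded and $\int|V|dx<\infty$. Written out, $V/g$ coincides with the matrix in Eq. (46) of Moreno and Sarbach [16]. For $q=0$, $V$ is the Zerilli potential [19].

From now on $M$, $k$ and $e$ denote values at the throat, and $\xi(t)=Z(t,a_0)$. By Eq. (26), the conditions $\chi=n=0$ become

$$\Phi=\xi e,\qquad M\ddot\xi+k\xi+e\cdot(\Phi_x+C\Phi)=0\qquad\text{at }x=0.\tag{30}$$

## VI. STABILITY ANALYSIS

Equations (29) and (30) conserve the energy

$$\|\dot\Phi\|^2+\mathcal E[\Phi]-M\dot\xi^2-k\xi^2,\tag{31}$$

where the norm is that of $L^2(dx)$. Since $M>0$, the throat acts as an oscillator of negative inertia coupled to waves of positive energy. A negative kinetic term is familiar from the bending of negative-tension branes [20], and the growth of negative-energy modes by radiation is familiar from rotating stars [21]. We now prove that growth always occurs.

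Take a time dependence $e^{-i\omega t}$, and put $z=\omega^2$ and $\gamma=\mathrm{Im}\,\omega\ge0$. Let $H$ be the self-adjoint operator $-\partial_x^2+V$ with the condition $\Phi(0)=0$. By (28), $H\ge0$. For each $z\notin[0,\infty)$ there is therefore a unique square-integrable solution of the wave equation with $\Phi(0)=e$. It is analytic in $z$ and given by

$$\Phi_z=\varphi-(H-z)^{-1}(-\varphi_{xx}+V\varphi-z\varphi),\tag{32}$$

where $\varphi$ is any smooth function of compact support with $\varphi(0)=e$. An integration by parts shows that

$$W(z)\equiv-e\cdot(\partial_x\Phi_z+C\Phi_z)\big|_{x=0}=\mathcal E[\Phi_z]-z\|\Phi_z\|^2 .\tag{33}$$

The boundary condition (30) becomes the fixed point equation

$$z=T(z),\qquad T(z)\equiv\frac{k-W(z)}{M}.\tag{34}$$

Because $\mathrm{Im}\,T=\|\Phi_z\|^2\,\mathrm{Im}\,z/M$, the function $T$ maps the upper half-plane holomorphically into itself.

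For any such map, either $\mathrm{Im}\,T(z)\ge\mathrm{Im}\,z$ for all $z$, or there is a point $\tau$ with $\mathrm{Im}\,\tau\ge0$ such that

$$\frac{|T(z)-\tau|^2}{\mathrm{Im}\,T(z)}\le\frac{|z-\tau|^2}{\mathrm{Im}\,z}\qquad\text{whenever }\mathrm{Im}\,z>0.\tag{35}$$

If $T$ has a fixed point $\tau$, this is the Schwarz-Pick lemma. If it has none, it is Wolff's theorem [22], and $\tau$ is real. The first alternative is excluded here. Indeed, along the imaginary axis Eq. (32) gives $\|\Phi_z\|\le2\|\varphi\|+O(1/|z|)$, and we may choose $\varphi$ with $4\|\varphi\|^2<M$.

We claim that there is a square-integrable mode with $\omega^2=\tau$. This is immediate if $\mathrm{Im}\,\tau>0$. If $\tau$ is real, put $z=\tau+i\varepsilon$ in (35). This gives $\mathrm{Im}\,T\le|T-\tau|\le\varepsilon$, and hence $\|\Phi_z\|^2\le M$. By the wave equation, $\Phi_z$ stays bounded in the Sobolev space $H^2$ as $\varepsilon\to0$. A subsequence converges weakly, and its values and first derivatives at $x=0$ converge. The limit solves the wave equation with $\omega^2=\tau$ and equals $e$ at the throat. It satisfies (30) because $T(z)\to\tau$.

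It remains to exclude $\tau\ge0$. For any solution with $\omega\ne0$, let $\mathcal N=|\omega|^2|\Phi|^2+|\Phi_x|^2$. We have

$$\mathcal N_x=2\,\mathrm{Re}\big[\Phi_x^\dagger(|\omega|^2-\omega^2+V)\Phi\big],\qquad \big||\omega|^2-\omega^2\big|=2\gamma|\omega| .$$

Thus $|\mathcal N_x|\le(2\gamma+|V|/|\omega|)\mathcal N$, and

$$\mathcal N(x)\ge\mathcal N(0)\exp\Big(-2\gamma x-\frac1{|\omega|}\int_0^\infty|V|dx\Big).\tag{36}$$

If $\tau>0$, then $\gamma=0$ and $\mathcal N$ is not integrable, which is a contradiction.

If $\tau=0$, the mode is a static solution with $\mathcal E[\Phi]=k$. Since $\mathcal E$ is positive, a static solution minimizes it for the given boundary value. So $\tau=0$ requires

$$W_0=k,\qquad W_0\equiv\inf\{\mathcal E[\Phi]:\Phi\in H^1,\ \Phi(0)=e\}.\tag{37}$$

Whenever $W_0\ne k$ we therefore have $\tau\notin[0,\infty)$, and there is a mode with $\gamma>0$. As $V$ is integrable, this mode decays exponentially in $x$, and so do all the amplitudes in (14). We now rule out $W_0=k$ in two situations.

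First, suppose that $(rg)'\ge0$ at the throat. By (5) the same then holds for all $r\ge a_0$. This condition is automatic if there is a horizon, where $(rg)'=r_hg'(r_h)\ge0$. Take the trial configuration

$$\chi=0,\qquad Z=\frac{D(a_0)}{D(r)}\exp\Big(-\frac L2\int_{a_0}^r\frac{d\bar r}{\bar r\,g(\bar r)}\Big).\tag{38}$$

It has $\Phi(0)=e$, decays as $r^{-L/2}$, and gives $v=0$ in (21). Only the last term of (20) survives, and the integral of the identity (25) reads

$$\mathcal E[\Phi]-k=-\frac L2\int_{a_0}^\infty(rg)'\,y^2\,dr<0.\tag{39}$$

Hence $W_0<k$.

Second, take any fixed wormhole and let $\ell\to\infty$. On $0\le x\le1$ the matrix $P$ tends uniformly to $\mathrm{diag}(1,s)$ and $C$ stays bounded. The integrand of (28) then lies between two positive constant multiples of $|\Phi_x|^2+\ell^2|\Phi|^2$. Given $\Phi(0)=e$, the integral of this expression over $[0,1]$ has minimum $|e|^2\ell\tanh\ell$, or $|e|^2\ell\coth\ell$ if we also require $\Phi(1)=0$. Using $|e|^2=\lambda+\kappa$, together with Eqs. (7) and (23), we find

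$$c_1\ell^3\le W_0\le c_2\ell^3,\qquad k=\frac{\pi p_0}{\sqrt{g(a_0)}}\,L^2+O(L),\tag{40}$$

with positive constants $c_1,c_2$. For large $\ell$ it follows that $W_0<k$ if $p_0>0$, and $W_0>k$ if $p_0\le0$. This completes the proof of our main result:

*For all values of $m$, $q$, $b$ and $a_0$, and for every equation of state, the wormhole of Sec. III has an exponentially growing, spatially decaying mode in each sufficiently high multipole. If $(rg)'\ge0$ at the throat, it has one for every $\ell\ge2$ with $D(a_0)>0$. In particular, if the original geometry has a horizon, every multipole $\ell\ge2$ is unstable.*

The case $m=q=0$, $\ell=2$ gives an explicit check. With $\zeta=-i\omega a_0$, the decaying solution is $Z=e^{-\zeta r/a_0}(1+3a_0/\zeta r+3a_0^2/\zeta^2r^2)$. Equation (30) reads $a_0Z'+(3+\zeta^2)Z=0$, that is,

$$\zeta^4+2\zeta^3+3\zeta^2+3\zeta+3=0.\tag{41}$$

The first column of the Routh array is $1,2,\frac32,-1,3$, so two roots have a positive real part. This agrees with the instability outside a spherical wall in flat space [11].

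We next estimate the growth rate, beginning with $p_0\le0$. This case occurs, for example, for $a_0<m<|q|$ and large $b$. Take $\ell$ large enough that $W_0>k$. For real $z<0$, the function $\Phi_z$ minimizes $\mathcal E+|z|\,\|\cdot\|^2$, so

$$W_0\le W(z)\le\mathcal E[\varphi]+|z|\,\|\varphi\|^2 .\tag{42}$$

The continuous function $Mz-k+W(z)$ is then positive for $-(W_0-k)/M<z<0$. Since $\|\varphi\|^2<M$, it tends to $-\infty$ as $z\to-\infty$. It therefore has a zero $z=-\gamma^2$ with

$$\gamma^2\ge\frac{W_0-k}{M}\ge\frac{p_0}{\sigma_0}\frac{g(a_0)}{a_0^2}\,\ell(\ell+1)+c_3\,\ell\tag{43}$$

for large $\ell$, where $c_3>0$ and we have used (40). *If $p_0\le0$, the growth rates are unbounded as $\ell\to\infty$, so the linearized initial value problem is ill posed.*

Finally, we consider the limit of little exotic matter. Fix $m$, $q$, $b$ and $\ell$, assume $g'(r_h)>0$, and let $a_0\to r_h$. Equations (9) and (23) give

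$$M=\frac{2a_0^3D(a_0)}{\Omega^2}\to\infty,\qquad \frac kM\to\omega_h^2\equiv\frac{\ell(\ell+1)\,g'(r_h)}{4r_h}.\tag{44}$$

The quantities $|e|$, $\sup|C|$, $\sup|V|$ and $\int|V|dx=\int|V/g|\,dr$ remain bounded. By (32), so does $W(i)$, and thus $T(i)\to\omega_h^2$. Setting $z=i$ in (35) then shows that $\tau\to\omega_h^2$. Since $\tau$ cannot be real and positive, it is nonreal for $a_0$ near $r_h$, and we take $\omega=\sqrt\tau$ in the first quadrant.

This mode and its complex conjugate are then the only growing modes of (29) and (30). Indeed, $T$ has at most one fixed point in the half-plane, and (42) excludes negative ones once $k$ and $M$ are large.

The imaginary and real parts of (34) give $\|\Phi_\tau\|^2=M$ and $\mathcal E[\Phi_\tau]=k$. Hence $\int\mathcal N\,dx\le cM$, where $c$ stands for positive constants independent of $a_0$. Integrating (36), we find

$$\lambda|\omega|^2\le\mathcal N(0)\le c\,\gamma M,\tag{45}$$

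so $\gamma M$ is bounded away from zero. On the other hand, Eqs. (33), (34) and (45) give

$$2\gamma M\,\mathrm{Re}\,\omega=-\mathrm{Im}\,W(\tau)\le|e|\sqrt{\mathcal N(0)}\le c\sqrt{\gamma M},\tag{46}$$

so $\gamma M$ is also bounded above. In view of (44), *as the throat approaches a nondegenerate horizon, the growing mode of each multipole satisfies*

$$\mathrm{Re}\,\omega\to\omega_h,\qquad c_4\frac{\Omega^2}{r_h^3}\le\gamma\le c_5\frac{\Omega^2}{r_h^3},\tag{47}$$

*with positive constants $c_4,c_5$ independent of $a_0$.*

## VII. CONCLUSION

Born-Infeld electrodynamics always reduces the exotic matter needed by a charged thin-shell wormhole, but it cannot make the wormhole stable. Every asymptotically flat configuration with two identical sides has growing nonradial modes, including those found radially stable in Refs. [13,14]. Changing the equation of state does not help, because these modes leave the intrinsic state of the shell untouched. The same holds for the Schwarzschild and Reissner-Nordström wormholes of Refs. [5,6], and for any electrodynamics obeying the conditions of Sec. II. Reducing the exotic matter does slow the instability: near a nondegenerate horizon, the $e$-folding time of each of these modes, measured at infinity, scales as $\Omega^{-2}$.

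Our analysis is linear and does not determine the final state. For some horizonless geometries it establishes growth only at high multipoles, where a finite shell thickness could matter. It does not cover unequal sides, a cosmological constant, or shells with electric currents or bending rigidity. The modes would also be removed by identifying the two sides, as in an orbifold, but the spacetime would then no longer connect two distinct regions.
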